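\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\C{\mathcal C}
\def\K{\mathcal K}
\def\D{\mathcal D}
\def\U{\mathcal U}
\def\ep{\varepsilon}
\def\en{\mathbb N}
\def\ce{\mathbb C}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{int}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\renewcommand\qedsymbol{$\blacksquare$}

\begin{document}

\title[Isomorphisms of type I $C^*$-algebras]
{Banach space isomorphisms of type I $C^*$-algebras and their height}
\author{Claude}
\date{Autonomous unpublished manuscript}

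\begin{abstract}
Let $h(A)$ be the length of the composition series of a $C^*$-algebra $A$ by largest ideals of bounded trace. We bound from below, in terms of $h(A)$ and $h(B)$, the constant with which the Banach space $A$ can be complemented in a $C^*$-algebra $B$. It follows that Milutin's theorem has no analogue for separable type I algebras: none of them contains complemented copies of all the others, and uncountably many isomorphism types occur among stable algebras with the same spectrum and isometric duals. For separable algebras with Hausdorff spectrum we also prove a converse. After tensoring with the compact operators and with the continuous functions on the Cantor set, such algebras are classified, both as Banach spaces and as operator spaces, by the leading exponent of the height.
\end{abstract}

\maketitle

\section{Introduction}

Let us fix the notation. Banach spaces are complex. An \emph{isomorphism} is a linear homeomorphism, which need not respect any algebraic structure. We write $M_n$ for the $n\times n$ matrices, $\K$ for the compact operators on $\ell_2$ and $\Delta$ for the Cantor set. The space of continuous functions from a compact space $K$ to $E$ is $\C(K,E)$. Infinite direct sums are $c_0$-sums, tensor products are minimal, and $A^+$ is the unitization of $A$.

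The \emph{rank} of an element $a$ of a $C^*$-algebra $A$ is
\[\rk a=\sup\{\rank\pi(a):\pi\text{ is an irreducible representation of }A\}.\]
The elements of finite rank form an ideal. Its closure $J(A)$ is the largest ideal of bounded trace, studied in \cite{ASS}. Put $J_0(A)=0$, define $J_{\beta+1}(A)$ by
\[J_{\beta+1}(A)/J_\beta(A)=J(A/J_\beta(A)),\]
and take the closure of the union at limit ordinals. The \emph{height} $h(A)$ is the least $\beta$ with $J_\beta(A)=A$, or $\infty$ if there is no such ordinal. Thus $h(A)<\infty$ exactly when $A$ is of type I, and in that case $h(A)$ is countable if $A$ is separable. The height ignores the Cantor--Bendixson structure of commutative algebras. For instance, $h(\C(K,\K))=1$ for every nonempty compact $K$, while $h((\bigoplus_n M_n)^+)=2$.

For an ordinal $\alpha\geq1$, let $\Gamma(\alpha)$ be the least power $\omega^\xi\geq\alpha$, and put $\Gamma(\infty+1)=\infty$. Hence $\Gamma(\alpha+1)=\omega^{\xi+1}$ precisely when $\omega^\xi\leq\alpha<\omega^{\xi+1}$.

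Our subject is the classification of $C^*$-algebras as Banach spaces. In the separable commutative case it is complete. Bessaga and Pe\l czy\'nski \cite{BP} classified $\C(K)$ for countable $K$. By Milutin's theorem (see \cite{Pel}), every uncountable compact metric space gives $\C(\Delta)$, and this space contains complemented copies of all the others. Quantitative and vector-valued versions in terms of the Cantor--Bendixson height were obtained by Rondo\v s and Somaglia \cite{RS}; see \cite{CHRS} for recent developments.

The noncommutative problem is discussed in Rosenthal's survey \cite{Ros}. Arazy \cite{Ara} solved it for matroid algebras. Kirchberg \cite{Kir} proved that all separable nuclear $C^*$-algebras which are not of type I are completely isomorphic to the CAR algebra. For preduals and $L_p$-spaces of von Neumann algebras we refer to \cite{HRS} and \cite{GHZ}.

Among separable nuclear algebras, this leaves those of type I. The familiar isomorphism types here are finite sums of spaces
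\begin{equation}\label{list}
\C(K),\qquad \C\Big(K,\bigoplus_n M_n\Big),\qquad \C(K,\K),
\end{equation}
with $K$ compact metric. All of them are complemented in $\C(\Delta,\K)$. To our knowledge it has remained open whether there are any other types, and whether Milutin's theorem extends, in the sense that $\C(\Delta,\K)$ or some other separable type I algebra contains complemented copies of all such algebras.

We settle both questions. There are many other types, and no universal algebra exists. This follows from the next estimate, which needs neither separability nor nuclearity.

\begin{thm}\label{lower}
Let $A,B$ be nonzero $C^*$-algebras, and let $T:A\to B$ and $P:B\to A$ be bounded operators with $PT=\mathrm{id}_A$. If $n,k\in\en$ and an ordinal $\alpha$ satisfy
\[h(B)\leq\omega^\alpha k\quad\text{and}\quad h(A)>\omega^\alpha n,\]
then
\[\norm T\norm P\geq\frac nk.\]
Consequently, if $A$ is isomorphic to a complemented subspace of $B$, then $\Gamma(h(A)+1)\leq\Gamma(h(B)+1)$.
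\end{thm}

Examples of every countable successor height are defined recursively by
\[\D_0=\ce,\qquad \D_\alpha=\Big(\bigoplus_{\beta<\alpha,\ L,m\in\en}M_L\otimes\D_\beta\Big)^+\quad(1\leq\alpha<\omega_1).\]
The index $m$ only repeats each summand infinitely often. The algebra $\D_\alpha$ has countable Hausdorff spectrum and finite-dimensional irreducible representations, and $h(\D_\alpha)=\alpha+1$.

\begin{cor}\label{examples}
\begin{itemize}
\item[(a)] The algebra $\D_\omega$ is not isomorphic to a complemented subspace of $\C(K,\K)$ for any compact $K$. In particular, it is not isomorphic to a finite sum of the spaces \eqref{list}.
\item[(b)] No separable type I $C^*$-algebra contains complemented isomorphic copies of all separable type I $C^*$-algebras.
\item[(c)] The algebras $\C(\Delta,\K\otimes\D_{\omega^\xi})$, $\xi<\omega_1$, are pairwise nonisomorphic. They are all separable, stable and liminal, their spectra are homeomorphic to $\Delta$, and their duals are isometric.
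\end{itemize}
\end{cor}

Thus the algebras in (c) cannot be separated by an invariant of the dual space. Nor can they be separated by the Szlenk index, since each contains $\C(\Delta)$.

For algebras with Hausdorff spectrum, the height is the only obstruction that survives tensoring with $\C(\Delta,\K)$. This gives a noncommutative counterpart of the Bessaga--Pe\l czy\'nski theorem.

\begin{thm}\label{classification}
Let $A,B$ be nonzero separable type I $C^*$-algebras with Hausdorff spectra. The following are equivalent.
\begin{itemize}
\item[(i)] $\C(\Delta,\K\otimes A)$ and $\C(\Delta,\K\otimes B)$ are isomorphic Banach spaces.
\item[(ii)] These two algebras are completely isomorphic.
\item[(iii)] $\Gamma(h(A)+1)=\Gamma(h(B)+1)$.
\end{itemize}
Moreover, $A$ is isomorphic to a complemented subspace of $\C(\Delta,\K\otimes B)$ if and only if $\Gamma(h(A)+1)\leq\Gamma(h(B)+1)$.
\end{thm}

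In particular, such an algebra $A$ is isomorphic to a complemented subspace of $\C(\Delta,\K)$ exactly when $h(A)$ is finite. The tensor factors cannot be dropped, since all nonzero commutative algebras have height one. We do not obtain a classification of all separable type I algebras; that problem remains open.

The proof of Theorem \ref{lower} follows the method of \cite[Proposition 2.4]{RS}. There one chooses $n$ bump functions in succession so that their images overlap at most $k$ times. Their average then has a small image, and this drives a transfinite induction. Two ingredients have to be replaced here. The first step in \cite{RS} uses the absence of $c_0$ in the space of values; we use instead the fact that a large matrix algebra does not factor well through elements of bounded rank. Also, there are no sets whose overlaps could be counted, so we control norms in a chain of $k$ quotients.

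\section{The proofs}

The first lemma provides the initial step of the induction. Testing on rank one matrices of signs goes back to Gordon and Lewis \cite{GL}, and the truncation argument is borrowed from the proof of the noncommutative Khintchine inequality in \cite{HM}.

\begin{lemma}\label{trace}
Let $W$ be a $C^*$-algebra and $d,N\in\en$. Let $w:M_N\to W$ and $\Psi:W\to M_N$ be bounded operators such that $\rk w(x)\leq d$ for all $x\in M_N$. Then there is a unit vector $\xi\in\ce^N$ with
\[\re\la\Psi w(\xi\xi^*)\xi,\xi\ra\leq4\norm w\norm\Psi\sqrt{d/N}.\]
\end{lemma}

\begin{proof}
For an $N\times N$ array $v=(v_{ij})$ in $W$ put
\[\sigma(v)=\sup_\pi\Big(\sum_{i,j}\norm{\pi(v_{ij})}_2^2\Big)^{1/2},\]
where $\pi$ runs over the irreducible representations and $\norm\cdot_2$ is the Hilbert--Schmidt norm. Let $f_{ij}(y)$ be the $(i,j)$ entry of $\Psi(y)$, and let
\[c=\sup\Big\{\Big|\sum_{i,j}f_{ij}(v_{ij})\Big|:\sigma(v)\leq1\Big\}.\]
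This is finite because $\norm{v_{ij}}\leq\sigma(v)$. We show that $c\leq3N\norm\Psi$.

Let $\sigma(v)\leq1$, let $\ep_i,\delta_j$ be independent random signs, and put $g=\sum\ep_i\delta_jv_{ij}$. In a Hilbert space one has $\mathbb E\norm{\sum\ep_ix_i}^4\leq3(\sum\norm{x_i}^2)^2$. Applying this twice gives $\mathbb E\norm{\pi(g)}_2^4\leq9$.

Let $t=3/2$ and $g'=g\rho(\abs g)$, where $\rho(s)=\min\{1,t/s\}$ and $\rho(0)=1$. Then $\norm{g'}\leq t$. If $s_l$ are the singular values of $\pi(g)$, those of $\pi(g-g')$ are $(s_l-t)_+\leq s_l^2/(4t)$. Hence
\[\norm{\pi(g-g')}_2\leq\norm{\pi(g)}_2^2/(4t).\]
By Bessel's inequality, the array $v'_{ij}=\mathbb E\,\ep_i\delta_j(g-g')$ satisfies $\sigma(v')\leq3/(4t)=1/2$. We also have $v_{ij}=\mathbb E\,\ep_i\delta_jg'+v'_{ij}$ and $\norm{\sum\ep_i\delta_jf_{ij}}\leq N\norm\Psi$. Therefore $c\leq tN\norm\Psi+c/2$, which is the required bound.

Now let $R=\Psi w$, and let $e_{ij}$ be the matrix units. If $u$ is a Haar distributed unitary matrix, then
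\[\sum_{i,j}\norm{\pi(w(e_{ij}))}_2^2=N\,\mathbb E\norm{\pi(w(u))}_2^2\leq Nd\norm w^2.\]
So the number $\tau=\sum_{i,j}R(e_{ij})_{ij}$ satisfies $\abs\tau\leq3\sqrt d\,N^{3/2}\norm w\norm\Psi$. For $\xi$ uniformly distributed on the unit sphere,
\[\mathbb E(\xi\xi^*\otimes\xi\xi^*)=\frac{1\otimes1+\sum e_{ij}\otimes e_{ji}}{N(N+1)},
\quad\text{whence}\quad
\mathbb E\la R(\xi\xi^*)\xi,\xi\ra=\frac{\Tr R(1)+\tau}{N(N+1)}.\]
Since $\abs{\Tr R(1)}\leq N\norm w\norm\Psi$, the lemma follows.
\end{proof}

The next lemma is a form of the well-known fact that closed ideals are $M$-ideals. It takes the place of disjointness of supports.

\begin{lemma}\label{ideal}
Let $I$ be a closed ideal of a $C^*$-algebra $D$, let $y\in D$ and let $M,\ep>0$. There are a finite set $H\subseteq I$ and $\delta>0$ such that
\[\norm{y+b}\leq\max\{\norm y,\dist(y,I)+M\}+\ep\]
whenever $b\in D$, $\norm b\leq M$, and $\norm{cb},\norm{bc}<\delta$ for all $c\in H$.
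\end{lemma}

\begin{proof}
Write $\hat x=\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$. The largest point of the spectrum of $\hat x$ is $\norm x$. Let $t=\dist(y,I)$ and $z=(\hat y-t)_+\in M_2(I)$. Then $\norm z=\norm y-t$ and $\hat y\leq t+z$, so that
\[\norm{y+b}\leq t+\|z+\hat b\|.\]
Put $\mu=\max\{\norm z,M\}$ and fix $m\geq2$ with $2^{1/m}\mu<\mu+\ep$. Apart from $z^m$ and $\hat b^m$, each term in the expansion of $(z+\hat b)^m$ contains $z\hat b$ or its adjoint. Hence
\[\|z+\hat b\|^m\leq2\mu^m+2^m\mu^{m-2}\|z\hat b\|.\]
It suffices to let $H$ consist of the entries of $z$ and to take $\delta$ small.
\end{proof}

We also need some elementary facts about the height. A separable type I algebra $A$ with Hausdorff spectrum $X$ is the algebra of sections vanishing at infinity of a continuous field of elementary algebras $A_x$, see \cite[Chapter 10]{Dix}. For closed $Z\subseteq X$, we denote the corresponding quotient by $A|Z$. By functional calculus, projections and finite systems of matrix units in $A_x$ lift to $A|Z$ for some compact neighbourhood $Z$ of $x$.

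If such an algebra is unital and nonzero, we call it a \emph{unital field}. In this case $X$ is compact and $A_x=M_{r(x)}$, where $r$ is the \emph{dimension function}. Lifting matrix units gives a unital $*$-homomorphism $\theta:A_x\to A|Z$ with $\theta(c)(x)=c$. Thus $A|Z=A_x\otimes C$, where the relative commutant $C$ is a unital field over $Z$ with dimension function $r/r(x)$.

For a space $Z$ with a function $r:Z\to\en$, put $Z^{[0]}=Z$. Let $Z^{[\beta+1]}$ consist of the points of $Z^{[\beta]}$ at which $r|_{Z^{[\beta]}}$ is not locally bounded, and take intersections at limit ordinals. These sets are closed and do not change if $r$ is multiplied by a constant. If $Y\subseteq Z$ is closed, then $Y^{[\beta]}\subseteq Z^{[\beta]}$, and the two sets agree on $\Int Y$.

\begin{lemma}\label{facts}
Let $A$ be a $C^*$-algebra.
\begin{itemize}
\item[(a)] For a closed ideal $I$ we have $J_\beta(I)=I\cap J_\beta(A)$. Moreover, $J_\beta(A/J_\eta(A))=J_{\eta+\beta}(A)/J_\eta(A)$.
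\item[(b)] $h(\C(K,\K\otimes A))=h(A)$ for every nonempty compact $K$.
\item[(c)] Let $A$ be separable and of type I, with Hausdorff spectrum $X$. Let $Z\subseteq X$ be closed, let $p\in A|Z$ be a nowhere vanishing projection, and let $r(y)=\rank p(y)$. Then the spectrum of $A/J_\beta(A)$ agrees with $Z^{[\beta]}$ on $\Int Z$.
\item[(d)] $\D_\alpha$ is a unital field with countable spectrum, and $h(\D_\alpha)=\alpha+1$.
\end{itemize}
\end{lemma}

\begin{proof}
An element of $I$ has the same rank in $I$ as in $A$. Multiplying by an approximate unit of $I$, we get $J(I)=I\cap J(A)$. Both formulas in (a) now follow by induction.

The irreducible representations of $\C(K,\K\otimes A)$ are the maps $f\mapsto(\mathrm{id}\otimes\pi)f(t)$. If $f$ has finite rank, so do all matrix entries of all $f(t)$. Conversely, if $a\in A$ and $e\in\K$ have finite rank, then so does $\varphi\otimes e\otimes a$ for $\varphi\in\C(K)$. Hence $J(\C(K,\K\otimes A))=\C(K,\K\otimes J(A))$, and (b) follows by induction.

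For (c), let $F\subseteq X$ be closed and $x\in F\cap\Int Z$. By induction, it is enough to show that $r|_F$ is bounded near $x$ if and only if some $a\in A|F$ of finite rank satisfies $a(x)\neq0$. If $r|_F$ is bounded near $x$, multiply $p$ by a suitable scalar bump function. Conversely, given $a$, choose $u_l,v_l\in A|F$ with $p(x)=\sum_{l=1}^m(u_lav_l)(x)$. For $y\in F$ near $x$ we have $\norm{p(y)-\sum_l(u_lav_l)(y)}<1$, and so $r(y)\leq m\rk a$.

For (d), the spectrum $X$ of $\D_\alpha$, $\alpha\geq1$, is the one-point compactification of the disjoint union of the spectra of the summands. By induction, $X^{[\alpha]}$ misses all of these spectra. For $\beta<\alpha$, the summand indexed by $(\beta,L,m)$ contains a point of $X^{[\beta]}$ at which $r=L$. So the point at infinity lies in $X^{[\beta+1]}$ for every $\beta<\alpha$, and $X^{[\alpha]}$ consists of this point alone. Apply (c) with $p=1$.
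\end{proof}

The following proposition is the core of Theorem \ref{lower}. Its inductive scheme is that of \cite{RS}. Fix $A,B,T,P$ as in the theorem and put $M=\norm T$. Let $\Pi_\eta$ be the set of pure states of $A$ which vanish on $J_\eta(A)$, and let $q_\beta:B\to B/J_\beta(B)$ be the quotient map. For a finite set $G$ of pairs $(\beta,g)$, where $\beta$ is an ordinal and $g\in B^+$, put
\[\abs b_G=\max_{(\beta,g)\in G}\max\{\norm{q_\beta(gb)},\norm{q_\beta(bg)}\},\qquad b\in B.\]

\begin{prop}\label{main}
Let $\alpha,\eta$ be ordinals, let $\U\subseteq A^*$ be weak$^*$ open, let $G$ be as above and let $\ep>0$.
\begin{itemize}
\item[(a)] Suppose that $\U$ meets $\Pi_{\eta+\omega^\alpha}$ and that $g\in J_{\beta+\omega^\alpha}(B)$ for all $(\beta,g)\in G$. Then there are $\psi\in\U\cap\Pi_\eta$ and $b\in B$ with
\[\norm b\leq M,\qquad\re\psi(Pb)>1-\ep,\qquad\abs b_G<\ep.\]
\item[(b)] Let $n,k\in\en$. Suppose that $\U$ meets $\Pi_{\eta+\omega^\alpha n}$, and that $\norm g\leq1$ and $gB\cup Bg\subseteq J_{\beta+\omega^\alpha k}(B)$ for all $(\beta,g)\in G$. Then there are $\psi\in\U\cap\Pi_\eta$ and $s\in B$ with
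\[\norm s\leq nM,\qquad\re\psi(Ps)>n(1-\ep),\qquad\abs s_G\leq kM+\ep.\]
\end{itemize}
\end{prop}

\begin{proof}
Write $(a_\alpha)$ and $(b_\alpha)$ for the two assertions with a given $\alpha$ and all values of the other parameters. We prove
\[
\begin{aligned}
&(a_0),\qquad (a_\alpha)\Rightarrow(b_\alpha),\qquad (b_\alpha)\Rightarrow(a_{\alpha+1}),\\
&(a_{\alpha'})\text{ for all }\alpha'<\alpha\ \Rightarrow\ (a_\alpha),\quad\text{for limit }\alpha.
\end{aligned}
\]
Because of the bound $\norm b\leq M$, in proving (a) we may replace each $g$ by a sufficiently close element.

\smallskip
\emph{Proof of $(a_0)$.} We may assume that $q_\beta(g)$ has finite rank for each $(\beta,g)\in G$. Let $z_\beta\in B^{**}$ be the central projection with $J_\beta(B)^{**}=(1-z_\beta)B^{**}$. Let $W$ be the $C^*$-algebra generated by $B$, $1$ and those $z_\beta$ for which $\beta$ occurs in $G$. Put
\[v=\sum_{(\beta,g)\in G}z_\beta(g^*g+gg^*)\in W.\]
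An irreducible representation $\pi$ of $W$ sends each $z_\beta$ to $0$ or $1$, so $\pi|_B$ is zero or irreducible. If $\pi(z_\beta)=1$, then $\pi$ vanishes on $J_\beta(B)$. Hence $\rk v\leq d$ for some $d\in\en$.

Choose $\tau>0$ with $M\sqrt\tau<\ep/2$ and put $e=v(v+\tau)^{-1}$. Then $0\leq e\leq1$, $\rk e\leq d$ and $\norm{(1-e)v(1-e)}\leq\tau$. Therefore
\begin{equation}\label{small}
\norm{z_\beta g(1-e)}\leq\sqrt\tau,\qquad\norm{(1-e)z_\beta g}\leq\sqrt\tau,\qquad(\beta,g)\in G.
\end{equation}
Fix $N$ so large that $8M\norm P\sqrt{2d/N}<\ep/2$.

Let $\varphi\in\U\cap\Pi_{\eta+1}$. By the excision theorem \cite[Proposition 2.2]{AAP}, there is a net of positive norm one elements $a_\lambda\in A$ such that $\varphi(a_\lambda)=1$ and $\norm{a_\lambda xa_\lambda-\varphi(x)a_\lambda^2}\to0$ for all $x\in A$. Together with the Cauchy--Schwarz inequality, this gives a positive contraction $a$ and $\delta\in(0,1)$ such that $\varphi(a)=1$ and every state $\psi$ with $\psi(a)>1-\delta$ belongs to $\U$.

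The element $c=(a-1+\delta)_+$ satisfies $\varphi(c)>0$, so it does not belong to $J_{\eta+1}(A)$. Hence there is an irreducible representation $\pi$ of $A$ which vanishes on $J_\eta(A)$ and has $\rank\pi(c)\geq N$. Let $V$ be an isometry of $\ce^N$ into the range of $\pi(c)$, and put $\Theta(x)=V^*\pi(x)V$. Then
\[\psi_\xi=\la\Theta(\cdot)\xi,\xi\ra\in\U\cap\Pi_\eta\quad\text{for every unit vector }\xi\in\ce^N.\]
By Kadison's transitivity theorem, $\Theta$ is a surjective $*$-homomorphism on the subalgebra $\{x\in A:\pi(x)\text{ commutes with }VV^*\}$. The lifting theorem of \cite{CE} therefore gives a contraction $\iota:M_N\to A$ with $\Theta\iota=\mathrm{id}$.

Let $S=T\iota$ and $\Psi=(\Theta P)^{**}|_W$. Then $\Psi S=\mathrm{id}$ and $\norm\Psi\leq\norm P$. The operator
\[w(x)=Sx-(1-e)(Sx)(1-e)=e(Sx)+(1-e)(Sx)e\]
has norm at most $2M$, and its values have rank at most $2d$. Take $\xi$ from Lemma \ref{trace}, and put
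\[\psi=\psi_\xi,\qquad b''=(1-e)S(\xi\xi^*)(1-e),\qquad\zeta=\la\Psi(b'')\xi,\xi\ra.\]
Then $\norm{b''}\leq M$ and $\re\zeta>1-\ep/2$. By \eqref{small}, all the elements $z_\beta gb''$ and $z_\beta b''g$ have norm less than $\ep/2$.

It remains to return from $B^{**}$ to $B$. Consider the operator
\[Qb=\big((q_\beta(gb),q_\beta(bg))_{(\beta,g)\in G},\ \psi(Pb)\big),\]
with values in a finite $\ell_\infty$-sum. We have shown that $\norm{Q^{**}b''-(0,\zeta)}<\ep/2$. By Goldstine's theorem, $Q^{**}b''$ lies in the weak$^*$ closure of the convex set $\{Qb:\norm b\leq M\}$. By the Hahn--Banach theorem, this set and its weak$^*$ closure have the same distance from $(0,\zeta)$. So some $b\in B$ with $\norm b\leq M$ satisfies $\norm{Qb-(0,\zeta)}<\ep/2$. This proves $(a_0)$.

\smallskip
\emph{Proof that $(a_\alpha)$ implies $(b_\alpha)$.} Write $\beta_j=\beta+\omega^\alpha j$ for $0\leq j\leq k$. Below, $(\beta,g)$ ranges over $G$, and $\Lambda$ denotes left or right multiplication by $g$.

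\emph{Claim. For $i=0,\ldots,n$ there are $b_1,\ldots,b_i\in B$ of norm at most $M$ and $\varphi_i\in\U\cap\Pi_{\eta+\omega^\alpha(n-i)}$ such that $\re\varphi_i(Pb_l)>1-\ep$ for $l\leq i$, and such that $s_i=b_1+\dots+b_i$ satisfies
\begin{equation}\label{overlap}
\norm{q_{\beta_j}(\Lambda s_i)}\leq(k-j)M+i\ep/n
\end{equation}
for all $(\beta,g)$, $\Lambda$ and $0\leq j\leq k$.}

\begin{proof}[Proof of the Claim]\renewcommand\qedsymbol{$\square$}
For $i=0$ this is the hypothesis on $\U$. Assume that it holds for some $i<n$. For each $(\beta,g)$, $\Lambda$ and $j<k$, apply Lemma \ref{ideal} with
\[D=B/J_{\beta_j}(B),\qquad I=J_{\beta_{j+1}}(B)/J_{\beta_j}(B),\qquad y=q_{\beta_j}(\Lambda s_i)\]
and with error $\ep/n$. Lift the resulting finite set to a set $H\subseteq J_{\beta_{j+1}}(B)$. Let $G'$ consist of all the pairs
\[(\beta_j,c),\quad(\beta_j,cg),\quad(\beta_j,gc),\qquad c\in H,\]
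obtained in this way. Let $\delta\leq\ep$ be a positive number which works in all of these finitely many applications of the lemma.

Since $\beta_{j+1}=\beta_j+\omega^\alpha$, the set $G'$ is admissible in $(a_\alpha)$. Apply $(a_\alpha)$ to $G'$, to the number $\delta$, to the ordinal $\eta+\omega^\alpha(n-i-1)$ in place of $\eta$, and to the open set
\[\{\psi\in\U:\re\psi(Pb_l)>1-\ep\text{ for }l\leq i\},\]
which contains $\varphi_i$. This gives $\varphi_{i+1}$ and $b_{i+1}$ with $\abs{b_{i+1}}_{G'}<\delta$.

For $c\in H$, both $c\,\Lambda(b_{i+1})$ and $\Lambda(b_{i+1})\,c$ have norm less than $\delta$ modulo $J_{\beta_j}(B)$. Hence, for $j<k$,
\[\norm{q_{\beta_j}(\Lambda s_{i+1})}\leq\max\big\{\norm{q_{\beta_j}(\Lambda s_i)},\ \norm{q_{\beta_{j+1}}(\Lambda s_i)}+M\big\}+\ep/n.\]
This yields \eqref{overlap} for $i+1$. For $j=k$, the left side of \eqref{overlap} is zero by the assumption on $g$.
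\end{proof}

The Claim with $i=n$ and $j=0$ gives $(b_\alpha)$, with $s=s_n$ and $\psi=\varphi_n$.

\smallskip
\emph{Proof that $(b_\alpha)$ implies $(a_{\alpha+1})$.} The union of the ideals $J_{\beta+\omega^\alpha k}(B)$, $k\in\en$, is dense in $J_{\beta+\omega^{\alpha+1}}(B)$. After perturbing and scaling, we may thus assume that $G$ satisfies the hypothesis of $(b_\alpha)$ for some $k$. The set $\U$ meets $\Pi_{\eta+\omega^\alpha n}$ for every $n$. Choose $n$ with $(kM+\ep)/n<\ep$, take $\psi$ and $s$ from $(b_\alpha)$, and let $b$ be the average $s/n$.

\smallskip
Finally, let $\alpha$ be a limit ordinal. After a perturbation there is $\alpha'<\alpha$ such that $g\in J_{\beta+\omega^{\alpha'}}(B)$ for all $(\beta,g)\in G$. Since $\Pi_{\eta+\omega^\alpha}\subseteq\Pi_{\eta+\omega^{\alpha'}}$, we can apply $(a_{\alpha'})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
As $h(A)>\omega^\alpha n$, the set $\Pi_{\omega^\alpha n}$ is nonempty. As $h(B)\leq\omega^\alpha k$, Proposition \ref{main}(b) applies with $\eta=0$, $\U=A^*$ and $G=\{(0,1)\}$. Here $\abs s_G=\norm s$, and so
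\[n(1-\ep)<\norm P(k\norm T+\ep)\]
for every $\ep>0$. This proves the estimate.

If $\omega^\alpha\leq h(B)<\omega^{\alpha+1}$, choose $k$ with $h(B)\leq\omega^\alpha k$. The estimate forces $h(A)\leq\omega^\alpha n$ whenever $n>k\norm T\norm P$. Hence $\Gamma(h(A)+1)\leq\omega^{\alpha+1}$. If $h(B)=\infty$, there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
By Lemma \ref{facts},
\[h(\C(K,\K))=1,\qquad h(\D_\alpha)=h(\C(\Delta,\K\otimes\D_\alpha))=\alpha+1.\]
Separable type I algebras have countable height. So (a), (b) and the first statement of (c) follow from Theorem \ref{lower}.

For $\alpha\geq1$, the spectrum $X$ of $\D_\alpha$ is a countably infinite compact space. Therefore the spectrum $\Delta\times X$ of $\C(\Delta,\K\otimes\D_\alpha)$ is homeomorphic to $\Delta$. The points of $X$ define central projections with sum $1$ in the bidual. Consequently the dual is the $\ell_1$-sum of countably many copies of $\C(\Delta,\K)^*$.
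\end{proof}

We turn to the converse. Write $A\prec B$ if there are completely positive contractions $A\to B\to A$ whose composition is the identity. Write $A\prec_1B$ if the algebras and the maps are also unital. Both relations are transitive and pass to tensor products. We use three classical results.
\begin{itemize}
\item If $A$ is a separable nuclear quotient of $B$, the quotient map has a completely positive contractive right inverse, which can be chosen unital in the unital case \cite{CE}. Type I algebras are nuclear.
\item $\C(Y)\prec_1\C(\Delta)$ for every nonempty compact metric space $Y$. This is Milutin's lemma, see \cite{Pel}.
\item If $p$ is a full projection in a separable algebra $A$, then $\K\otimes A$ and $\K\otimes pAp$ are $*$-isomorphic \cite{Bro}.
\end{itemize}
Notice also that $M_L\prec_1M_r$ for $L\leq r$, and that $M_L\otimes\D_\beta\prec_1\D_\alpha$ for $\beta<\alpha$. For the latter, fix $m$ and a state $\rho$. Place $x$ in the summand $(\beta,L,m)$ and $\rho(x)1$ in all the other summands. Restriction to that summand is a left inverse.

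\begin{prop}\label{contains}
Let $A$ be a unital field over $X$, and let $X^{[\alpha]}\neq\emptyset$. Then $\D_\alpha\prec_1A$.
\end{prop}

\begin{proof}
We use induction, the case $\alpha=0$ being trivial. Let $x\in X^{[\alpha]}$. On a compact neighbourhood $Z$ of $x$ we have $A|Z=A_x\otimes C$, and $C\prec_1A|Z\prec_1A$. Replacing $A$ by $C$, we may assume that $r(x)=1$.

Enumerate the summands of $\D_\alpha$ as $M_{L_n}\otimes\D_{\beta_n}$, $n\in\en$. Since $x\in X^{[\beta_n+1]}$, there are points $x_n\in X^{[\beta_n]}$ converging to $x$ such that the numbers $r(x_n)$ increase strictly and $r(x_n)>L_n$. Choose pairwise disjoint compact neighbourhoods $Z_n$ of $x_n$, missing $x$ and with diameters tending to zero, such that $A|Z_n=M_{r(x_n)}\otimes C_n$. Then $x_n\in Z_n^{[\beta_n]}$, so $\D_{\beta_n}\prec_1C_n$ by the inductive hypothesis. With $Z'=\{x\}\cup\bigcup_nZ_n$, we obtain
\[\D_\alpha\prec_1\Big(\bigoplus_nA|Z_n\Big)^+=A|Z'\prec_1A.\qedhere\]
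\end{proof}

In the opposite direction, bounded multiplicities are removed by averaging over a unitary group. The rest of the spectrum is attached by a partition of unity, as in Whitney's extension theorem.

\begin{prop}\label{embeds}
Let $A$ be a unital field over $X$, and let $X^{[\alpha+1]}=\emptyset$, where $\alpha<\omega_1$. Then $A\prec_1\C(\Delta,M_L\otimes\D_\alpha)$ for some $L\in\en$.
\end{prop}

\begin{proof}
We use induction on $\alpha$. If $X^{[\alpha]}=\emptyset$, compactness gives $\beta<\alpha$ with $X^{[\beta+1]}=\emptyset$, and the inductive hypothesis suffices. So let $F=X^{[\alpha]}\neq\emptyset$. The function $r$ is locally bounded on $F$, hence bounded there. Let $L$ be a common multiple of its values on $F$.

Let $Y$ be the set of unital $*$-homomorphisms $A\to M_L$ which factor through $A_x$ for some $x\in F$. Equivalently, their restriction to the centre $\C(X)$ is the evaluation at a point of $F$. In the topology of pointwise convergence, $Y$ is compact and maps continuously onto $F$. The fibres of this map are the orbits of the unitary group $U(L)$.

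We first observe that every continuous equivariant function $f:Y\to M_L$ has the form
\begin{equation}\label{equivariant}
f(\pi)=\pi(a),\quad\pi\in Y,\qquad\text{for some }a\in A.
\end{equation}
Indeed, $f(\pi)$ commutes with every unitary that commutes with $\pi(A)$, so $f(\pi)\in\pi(A)$. Hence there are elements $b(x)\in A_x$, $x\in F$, such that $f(\pi)=\pi(b(x))$ for all $\pi$ over $x$. If $a\in A$ and $a(x)=b(x)$, then by compactness $\norm{a(y)-b(y)}$ is small for all $y\in F$ near $x$. Thus $b\in A|F$, and any lifting of $b$ satisfies \eqref{equivariant}.

Next we divide $X\setminus F$ into cells. Let $(a_l)$ be dense in $A$. For every $n\geq1$, cover $F$ by finitely many open sets $O$, each equipped with a point $x\in F\cap O$ and a unital $*$-homomorphism $\theta:A_x\to A|\overline O$ such that
\[\norm{\theta(a_l(x))-a_l|\overline O}<1/n,\qquad l\leq n.\]
Choose open sets $X=V_0\supseteq V_1\supseteq\cdots$ with intersection $F$, such that for $n\geq1$ the set $\overline{V_n}$ lies in $V_{n-1}$ and in the union of the $n$th cover. Cover each shell $\overline{V_n}\setminus V_{n+1}$ by the interiors of finitely many nonempty compact sets disjoint from $F$. For $n\geq1$, require that each of these sets lies in $V_{n-1}$ and in a member of the $n$th cover.

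Enumerate all these compact sets as $Z_1,Z_2,\ldots$. The family is locally finite in $X\setminus F$. Let $(\varphi_i)$ be a partition of unity on $X\setminus F$ with $\varphi_i$ supported in $Z_i$. For all but finitely many $i$ we have a point $x_i\in F$ and a unital $*$-homomorphism $\theta_i:A_{x_i}\to A|Z_i$, and
\begin{equation}\label{cells}
\norm{\theta_i(a(x_i))-a|Z_i}\to0,\qquad a\in A.
\end{equation}
If the family of cells is finite or empty, statements about limits in $i$ are to be ignored.

Put $E=M_L\otimes\D_\alpha$, and regard $E$ as the constant functions in $\C(\Delta,E)$. Let $\chi:E\to M_L$ be induced by the character at infinity of $\D_\alpha$; for $\alpha=0$ it is the identity. We construct unital completely positive maps $\psi_i:A\to\C(\Delta,E)$ and $\kappa_i:\C(\Delta,E)\to A|Z_i$ such that
\begin{equation}\label{factor}
\kappa_i\psi_i(a)=a|Z_i,\qquad a\in A.
\end{equation}
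Since $Z_i^{[\alpha]}=\emptyset$, such maps exist by the inductive hypothesis. We choose them arbitrarily for the finitely many exceptional $i$.

For the other $i$, write $A|Z_i=A_{x_i}\otimes C_i$ by means of $\theta_i$. The inductive hypothesis gives $\beta_i<\alpha$ and $L_i\in\en$ with
\[C_i\prec_1\C(\Delta,M_{L_i}\otimes\D_{\beta_i})\prec_1\C(\Delta,\D_\alpha).\]
For the second relation we use the summand $(\beta_i,L_i,i)$. Choose $\pi_i\in Y$ over $x_i$. It gives a unital embedding $A_{x_i}\to M_L$, which has a unital completely positive left inverse. Tensoring the two pairs of maps, we obtain $\psi_i$ and $\kappa_i$ satisfying \eqref{factor} and
\begin{gather}
\norm{\psi_i(a)-\pi_i(a)\otimes1}\to0,\qquad\kappa_i(\pi_i(a)\otimes1)=\theta_i(a(x_i)),\qquad a\in A,\label{near}\\
\norm{\kappa_i(y-\chi(y)\otimes1)}\to0\quad\text{uniformly for $y$ in compact subsets of }E.\label{far}
\end{gather}
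Here the limit in \eqref{near} follows from \eqref{cells}. The limit \eqref{far} holds because different $i$ use different summands of $\D_\alpha$.

Write $\psi_{i,t}(a)=\psi_i(a)(t)$, and consider the following set of maps from $A$ to $E$:
\[Y'=\{\pi\otimes1:\pi\in Y\}\cup\{\Ad(u\otimes1)\circ\psi_{i,t}:i\geq1,\ t\in\Delta,\ u\in U(L)\}.\]
By \eqref{near}, it is compact and metrizable in the topology of pointwise norm convergence. It is also invariant under $U(L)$. Define $T:A\to\C(Y',E)$ by $(Ta)(\psi)=\psi(a)$. This map is unital and completely positive.

To find a left inverse, let $f\in\C(Y',E)$ and put
\[\bar f(\psi)=\int_{U(L)}(u^*\otimes1)\,f(\Ad(u\otimes1)\circ\psi)\,(u\otimes1)\,du,\qquad f_i(t)=\bar f(\psi_{i,t}).\]
By \eqref{equivariant}, there is $a\in A$ with $\chi(\bar f(\pi\otimes1))=\pi(a)$ for all $\pi\in Y$, and $a|F$ is uniquely determined. Set
\[(Pf)(x)=a(x)\quad(x\in F),\qquad(Pf)(x)=\sum_i\varphi_i(x)\kappa_i(f_i)(x)\quad(x\notin F).\]
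Uniform continuity of $\bar f$ and \eqref{near} give $\norm{f_i-\bar f(\pi_i\otimes1)}\to0$. By \eqref{far}, \eqref{near} and \eqref{cells}, it follows that $\norm{\kappa_i(f_i)-a|Z_i}\to0$. Hence the series
\[Pf-a=\sum_i\varphi_i\cdot(\kappa_i(f_i)-a|Z_i)\]
converges in the norm of $A$, and so $Pf\in A$.

The map $P$ is unital and completely positive, since this is true in every fibre. For $f=Ta$ we have $\bar f=f$ and $f_i=\psi_i(a)$, so $PT=\mathrm{id}$ by \eqref{factor}. Thus $A\prec_1\C(Y',E)$, and Milutin's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Write $S(B)=\C(\Delta,\K\otimes B)$. The algebra $S(S(B))$ is $*$-isomorphic to $S(B)$, and $c_0(S(B))\prec S(B)$ by compression to the diagonal of $\K\otimes\K$. We first show that
\begin{equation}\label{monotone}
h(A)\leq h(B)\quad\text{implies}\quad A\prec S(B).
\end{equation}

Let $\beta<h(B)$, and let $x$ lie in the spectrum of $B/J_\beta(B)$. Choose a compact neighbourhood $Z$ of $x$ and a nowhere vanishing projection $p\in B|Z$. Lemma \ref{facts}(c) and Proposition \ref{contains} give
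\[\D_\beta\prec p(B|Z)p\prec B|Z\prec B.\]

Now cover the spectrum of $A$ by the interiors of a countable locally finite family of nonempty compact sets $Z_i$, such that a nowhere vanishing projection $p_i$ is defined on a closed neighbourhood of each $Z_i$. Restriction to the sets $Z_i$, followed by summation against a partition of unity, shows that $A\prec\bigoplus_iA|Z_i$.

By Lemma \ref{facts}(c) and compactness, the unital field $A_i=p_i(A|Z_i)p_i$ satisfies $Z_i^{[\beta_i+1]}=\emptyset$ for some $\beta_i<h(A)$. Since $p_i$ is full in $A|Z_i$, Proposition \ref{embeds} gives
\[A|Z_i\prec\K\otimes A_i\prec S(\D_{\beta_i})\prec S(B).\]
Hence $A\prec c_0(S(B))\prec S(B)$, which is \eqref{monotone}.

Suppose next that $\Gamma(h(A)+1)\leq\Gamma(h(B)+1)$. Then $h(A)\leq\eta m$, where $\eta=h(B)$ and $m\in\en$. By the lifting theorem, $A$ is completely isomorphic to the direct sum of the algebras
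\[J_{\eta(j+1)}(A)/J_{\eta j}(A),\qquad0\leq j<m.\]
These have Hausdorff spectra, and their heights are at most $\eta$ by Lemma \ref{facts}(a). By \eqref{monotone}, $A$ is completely isomorphic to a completely complemented subspace of $S(B)$. Tensoring with $\C(\Delta,\K)$, we see that the same is true of $S(A)$. Together with Theorem \ref{lower} and Lemma \ref{facts}(b), this proves the last assertion of the theorem.

To deduce (ii) from (iii), we use Pe\l czy\'nski's decomposition method, with $\simeq$ denoting complete isomorphism. Let $S$ be $S(A)$ or $S(B)$. Since $S\simeq c_0(S)\oplus W$ for some $W$, we have
\[S\simeq c_0(S)\oplus c_0(S)\oplus W\simeq c_0(S)\oplus S\simeq c_0(S).\]
In particular, $S\simeq S\oplus S$. Under (iii), each of $S(A)$ and $S(B)$ is completely isomorphic to a completely complemented subspace of the other. Hence
\[S(A)\simeq S(A)\oplus S(B)\simeq S(B).\]
Clearly (ii) implies (i). Finally, (i) implies (iii) by Theorem \ref{lower} and Lemma \ref{facts}(b).
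\end{proof}

\end{document}
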